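\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}[1]{\langle #1\rangle}

\title[The Landau equation with moderately soft potentials]{The Landau equation with moderately soft potentials: An approach using Hardy's inequality and a moving level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
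We give short proofs of the two main theorems of Alonso, Bagland and Lods on the homogeneous Landau equation with $\g\in[-2,0)$. The $\e$-Poincar\'e inequality follows from Hardy's inequality and one cut-off test function. The $L^\infty$ bound follows from one differential inequality: the entropy lying above a suitably rising level vanishes in finite time. No iteration and no intermediate $L^p$ estimate is needed. The proofs cover every weak solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ and $-2\le\g<0$. We consider a velocity distribution $f=f(t,v)\ge0$, $v\in\R^d$, governed by the spatially homogeneous Landau equation
\begin{equation}\label{eq:L}
\partial_tf=\nabla\cdot\big(\A[f]\nabla f-\bm b[f]f\big),\qquad f(0)=\fin ,
\end{equation}
where $\A[f]=a*f$, $\bm b[f]=b*f$ and
\[
a(z)=|z|^{\g+2}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big),\qquad b(z)=\nabla\cdot a(z)=-(d-1)|z|^\g z .
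\]
Alonso, Bagland and Lods \cite{ABL} obtained an $\e$-Poincar\'e inequality along this flow, up to the critical value $\g=-2$, and deduced from it that solutions become bounded instantly. Their proof of the inequality uses Riesz potentials, interpolation and Sobolev embedding in Lorentz spaces, together with the propagation of a de la Vall\'ee Poussin moment. Their proof of boundedness first generates $L^p$ norms and then runs a De Giorgi iteration, once for $\g>-2$ and once for $\g=-2$.

This note proves both results from the classical inequalities of H\"older, Hardy and Sobolev. No estimate on the Landau equation is taken from the literature.

\subsection{Notations}
We write $\la v=\sqrt{1+|v|^2}$, $\|f\|_{L^1_s}=\int|f|\la v^s\dd v$ and $f_*=f(v_*)$. Integrals are over $\R^d$ unless a domain is shown. The potential called $-\bm c_\g[f]$ in \cite{ABL} is denoted by
\[
h[f]:=-\nabla\cdot\bm b[f]=(d-1)(d+\g)\,|\cdot|^\g*f .
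\]
The initial datum always satisfies
\begin{equation}\label{eq:in}
0\le\fin\in L^1_2\cap L\log L(\R^d),\qquad \int\fin(v)\,(1,v,|v|^2)\dd v=(1,0,d).
\end{equation}

\begin{defi}\label{def:weak}
A \emph{weak solution} to \eqref{eq:L} is a nonnegative function $f\in C([0,\infty);\mathcal D')\cap L^\infty([0,\infty);L^1_2\cap L\log L)$ with the following properties for every $t\ge0$. The mass, momentum and energy of $f(t)$ are those of $\fin$, one has $\int f(t)\log f(t)\le\int\fin\log\fin$, and
\begin{equation}\label{eq:weak}
\int f(t)\varphi\dd v=\int\fin\varphi\dd v+\int_0^t\!\!\iint ff_*\,\mathcal L\varphi\dd v\dd v_*\dd\tau\qquad\forall\varphi\in C_c^\infty(\R^d),
\end{equation}
where
\[
\mathcal L\varphi=\tfrac12\,a(v-v_*):\big[D^2\varphi(v)+D^2\varphi(v_*)\big]+b(v-v_*)\cdot\big[\nabla\varphi(v)-\nabla\varphi(v_*)\big].
\]
\end{defi}

This is the definition of \cite{ABL}, of which we keep only the time-independent test functions. Such solutions were constructed by Villani \cite{Vil}. Observe that
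\begin{equation}\label{eq:Lphi}
|\mathcal L\varphi|\le C_d\,\|D^2\varphi\|_{L^\infty}|v-v_*|^{\g+2}.
\end{equation}
For $\psi\in H^1(\R^d)$ and $v_*\in\R^d$, the inequalities of Hardy and Sobolev read
\[
\int\frac{\psi(v)^2}{|v-v_*|^2}\dd v\le\frac4{(d-2)^2}\|\nabla\psi\|_{L^2}^2,\qquad
\|\psi^2\|_{L^{\frac d{d-2}}}\le C_d\|\nabla\psi\|_{L^2}^2 .
\]
The restriction $d\ge3$ is also in force in \cite{ABL}, through the Sobolev embedding.

\subsection{The role of the moving level}
De Giorgi's method controls the part of $f$ above a level $\ell$, and raises $\ell$ in infinitely many steps. We let $\ell$ rise continuously in time instead. The balance of the entropy above $\ell(t)$ then contains an absorption term
\[
-\frac{\ell'}{\ell}\int(f-\ell)_+\dd v .
\]
If $\ell'/\ell$ is a large multiple of $\ell^{2/d}$, this term controls the part of the potential that the $\e$-Poincar\'e inequality leaves over. Combined with the diffusion, it also controls a power \emph{smaller than one} of the entropy above $\ell$. That entropy therefore reaches zero, and from then on $f\le\ell$.

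\subsection{Main results}
The following statements are Theorems 1.3 and 1.4 of \cite{ABL}, in the numbering of the arXiv version. All constants may depend on $d$ and $\g$. None depends on the choice of the weak solution.

\begin{theo}\label{th:P}
Let $-2\le\g<0$ and $T>0$, let $\fin$ satisfy \eqref{eq:in}, and let $f$ be a weak solution to \eqref{eq:L}. For each $\e>0$ there is $C_\e$, depending on $\e$, $T$ and $\fin$, such that
\begin{equation}\label{eq:P}
\int h[f(t)]\,\phi^2\dd v\le\e\int\big|\nabla\big(\la v^{\frac\g2}\phi\big)\big|^2\dd v+C_\e\int\la v^\g\phi^2\dd v
\end{equation}
for all $t\in[0,T]$ and $\phi\in H^1_{\mathrm{loc}}(\R^d)$. When $\g>-2$ one can take $C_\e=C_0\big(1+\e^{\frac\g{2+\g}}\big)$, with $C_0$ depending only on $\|\fin\|_{L^1_2}$.
\end{theo}

\begin{theo}\label{th:B}
In the same setting, suppose that $\fin\in L^1_s(\R^d)$ for some $s>\frac d2|\g|$. There is $C_T$, depending on $s$, $T$ and $\fin$, such that
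\[
\|f(t)\|_{L^\infty}\le C_T\max\big(1,t^{-\frac d2}\big),\qquad 0<t\le T .
\]
\end{theo}

Thus the exponent $\beta$ of \cite[Theorem 1.4]{ABL} can be taken equal to $d/2$. Remark \ref{rem:moment} shows that one more classical inequality removes the assumption on $s$.

\subsection{Related literature}
The $\e$-Poincar\'e inequality was introduced for this equation by Gualdani and Guillen \cite{GG}, who proved it for $\g>-2$ with $A_p$ weights. Our proof is closest to the estimates of Alexandre, Liao and Lin \cite{ALL} and of Wu \cite{Wu}. They freeze $v_*$ and apply Pitt's inequality, which for $\g=-2$ is Hardy's. In that case Wu gains a small factor from the entropy and a fourth moment. We borrow both ideas. What we add is a pointwise splitting of the kernel that replaces the Fourier analysis, and Lemma \ref{lem:tail}, which replaces the extra moment of \cite{Wu} and the de la Vall\'ee Poussin argument of \cite{ABL}.

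Pointwise bounds are obtained by iteration in \cite{GG,ABL}. Silvestre \cite{Sil} proved the rate $t^{-d/2}$ for classical solutions, uniformly in time and without extra moments, by an argument of Aleksandrov--Bakelman--Pucci type. The truncated entropy comes from Goudon and Vasseur \cite{GV}. Golse, Gualdani, Imbert and Vasseur \cite{GGIV} brought it to the Landau--Coulomb equation and found that its growth is at most a multiple of $\ell\int(f-\ell)_+$; estimate \eqref{eq:low} below plays the same part. See also the recent work of Xu \cite{Xu}. In these three papers the truncated entropy feeds a De Giorgi iteration.

Time-dependent levels have been used inside such iterations, for instance in \cite{KW}. Extinction through a sublinear differential inequality is a standard device for equations with absorption \cite{ADS}, and Moser's iteration has a well-known continuous substitute, with a time-dependent exponent \cite{Dav}. We do not know of an earlier use of a moving level to remove the iteration for \eqref{eq:L}.

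\subsection{Organization of the paper}
Theorem \ref{th:P} is proved in Section \ref{sec:P} and Theorem \ref{th:B} in Section \ref{sec:B}. Appendix \ref{sec:known} proves two known consequences of the entropy bound. One computation in Section \ref{sec:B} is first written for smooth solutions, as are the energy estimates of \cite{ABL}. Appendix \ref{sec:moll} justifies it for every weak solution.

\section{The $\e$-Poincar\'e inequality}\label{sec:P}

In this section $C$ depends only on $d$ and $\g$. Set $F=\la v^2f(t)$ and $\psi=\la v^{\g/2}\phi$. We may assume $\psi\in H^1(\R^d)$, since otherwise the right-hand side of \eqref{eq:P} is infinite.

\begin{lem}\label{lem:hardy}
For all $r>0$ and $N\ge0$,
\begin{equation}\label{eq:hardy}
\int h[f]\phi^2\dd v\le Cr^{\g+2}\|(F-N)_+\|_{L^1}\|\nabla\psi\|_{L^2}^2+C\big((1+r^\g)\|F\|_{L^1}+Nr^{d+\g}\big)\|\psi\|_{L^2}^2 .
\end{equation}
\end{lem}

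\begin{proof}
Put $z=v-v_*$. From $\la v\le\la{v_*}(1+|z|)$ and $|\g|\le2$ we get $\la v^{|\g|}|z|^\g\le2\la{v_*}^2(1+|z|^\g)$. The left-hand side is therefore at most $C\iint F_*(1+|z|^\g)\psi(v)^2\dd v\dd v_*$. Moreover,
\[
F_*|z|^\g\le r^\g F_*+N|z|^\g\ind_{\{|z|<r\}}+r^{\g+2}(F_*-N)_+|z|^{-2}.
\]
Multiply by $\psi(v)^2$. Integrate the first two terms in $v_*$ first, and apply Hardy's inequality in $v$ to the third.
\end{proof}

\subsection{Case $-2<\g<0$}
\begin{proof}[Proof of Theorem \ref{th:P} for $\g>-2$]
We have $\|F\|_{L^1}=\|\fin\|_{L^1_2}$. In \eqref{eq:hardy}, take $N=0$ and define $r$ by $Cr^{\g+2}\|\fin\|_{L^1_2}=\e$. Then $r^\g$ is a constant multiple of $\e^{\frac\g{2+\g}}$.
\end{proof}

\subsection{Case $\g=-2$}
Now the small factor must come from $\|(F-N)_+\|_{L^1}$, so we need to know that energy does not escape to infinity. The next lemma holds for all $\g\in[-2,0)$ and will be used again in Section \ref{sec:B}.

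\begin{lem}\label{lem:tail}
For all $R>0$ and $t\ge0$,
\begin{equation}\label{eq:tail}
\int_{|v|>2R}f(t)|v|^2\dd v\le\int_{|v|>R}\fin|v|^2\dd v+C\int_0^t\!\!\int_{|v|>R}f|v|^{\g+2}\dd v\dd\tau .
\end{equation}
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^d)$ with $\ind_{B_1}\le\chi\le\ind_{B_2}$ and let $\varphi=|v|^2\chi(v/R)$. Then $\|D^2\varphi\|_{L^\infty}$ does not depend on $R$. Since $\mathcal L(|v|^2)=0$, the function $\mathcal L\varphi$ vanishes when $\max(|v|,|v_*|)\le R$. By \eqref{eq:Lphi} and $|v-v_*|\le2\max(|v|,|v_*|)$,
\[
|\mathcal L\varphi|\le C\big(|v|^{\g+2}\ind_{\{|v|>R\}}+|v_*|^{\g+2}\ind_{\{|v_*|>R\}}\big).
\]
Subtracting \eqref{eq:weak} from the conservation of energy gives \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:P} for $\g=-2$]
Let $R,K>1$ and $N=(1+4R^2)K$. If $F(v)>N$, then $|v|>2R$ or $f(t,v)>K$. Use \eqref{eq:tail} with $\int_{|v|>R}f\le dR^{-2}$ on the first set, and the entropy bound \eqref{eq:ent} on the second. For $t\le T$ this gives
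\[
\|(F-N)_+\|_{L^1}\le2\int_{|v|>R}\fin|v|^2\dd v+\frac{CT}{R^2}+(1+4R^2)\frac{\bar H}{\log K}.
\]
The right-hand side is as small as we wish if $R$, and then $K$, is large enough. Conclude by \eqref{eq:hardy} with $r=1$.
\end{proof}

\section{Appearance of pointwise bounds}\label{sec:B}

The whole range $-2\le\g<0$ is treated at once. Constants may now depend on $s$, $T$ and $\fin$, but not on $t\in[0,T]$ or on the level $\ell\ge1$. Let $\Phi(r)=r\log r-r+1$ for $r\ge1$ and $\Phi(r)=0$ for $r\le1$. The entropy, mass and dissipation above the level $\ell$ are measured by
\[
H_\ell(f)=\ell\int\Phi\Big(\frac f\ell\Big)\dd v,\qquad
M_\ell(f)=\int(f-\ell)_+\dd v,\qquad
D_\ell(f)=\Big\|\la v^\g\big(\sqrt f-\sqrt\ell\,\big)_+^2\Big\|_{L^{\frac d{d-2}}}.
\]
By \eqref{eq:ent}, $H_\ell(f(t))\le\bar H$ for all $t\ge0$ and $\ell\ge1$. This is why no $L^p$ norm has to be generated first.

\subsection{Entropy above a moving level}

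\begin{prop}\label{prop:H}
There exist $c_0,\Lambda>0$ with the following property. If $\ell(t)\ge1$ solves $\ell'=\Lambda\ell^{1+\frac2d}$ on $[t_1,t_2]\subset[0,T]$, then
\begin{equation}\label{eq:H}
H_{\ell(t_2)}(f(t_2))+c_0\int_{t_1}^{t_2}\big(D_\ell(f)+\ell^{\frac2d}M_\ell(f)\big)\dd t\le H_{\ell(t_1)}(f(t_1)).
\end{equation}
\end{prop}

\begin{proof}
We start with two estimates at a fixed time. For $\phi\in H^1(\R^d)$, the ellipticity bound \eqref{eq:ell} and $|\nabla\la v^{\g/2}|\le1$ give
\[
\big\|\nabla(\la v^{\frac\g2}\phi)\big\|_{L^2}^2\le\frac2{K_0}\int\A[f]\nabla\phi\cdot\nabla\phi\dd v+2\|\phi\|_{L^2}^2 .
\]
Theorem \ref{th:P} with $\e=K_0/3$ and Sobolev's inequality then provide $c_0,C_1>0$ such that
\begin{equation}\label{eq:high}
3\int h[f]\phi^2\dd v+c_0\big\|\la v^\g\phi^2\big\|_{L^{\frac d{d-2}}}\le3\int\A[f]\nabla\phi\cdot\nabla\phi\dd v+C_1\|\phi\|_{L^2}^2 .
\end{equation}

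Next, suppose $0\le u\le3\ell$ and $\int u\le1$. Cutting the kernel at radius $\ell^{-1/d}$ shows that $h[u]\le C\ell^{|\g|/d}\le C\ell^{2/d}$. This applies to $\min(f,\ell)$ and to $w=\min((f-\ell)_+,3\ell)$. Write $f=\min(f,\ell)+(f-\ell)_+$. Since the kernel is even,
\begin{equation}\label{eq:low}
\int h[f]\,w\dd v=\int h[\min(f,\ell)]\,w\dd v+\int h[w]\,(f-\ell)_+\dd v\le C_2\,\ell^{\frac2d}M_\ell(f).
\end{equation}

Now take $\phi=(\sqrt f-\sqrt\ell)_+$. If $f$ is smooth and decays at infinity, multiplying \eqref{eq:L} by $\log_+(f/\ell)$ and integrating by parts yields
\begin{equation}\label{eq:id}
\ddt H_\ell(f)+4\int\A[f]\nabla\phi\cdot\nabla\phi\dd v+\frac{\ell'}\ell M_\ell(f)=\int h[f]\,(f-\ell)_+\dd v .
\end{equation}
The function $(f-\ell)_+=\phi^2+2\sqrt\ell\,\phi$ is at most $3\phi^2$ where $\phi\ge\sqrt\ell$, and at most $3\ell$ elsewhere. Hence $\phi^2\le(f-\ell)_+\le3\phi^2+w$, and \eqref{eq:high} turns \eqref{eq:id} into
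\begin{equation}\label{eq:diff}
\ddt H_\ell(f)+c_0D_\ell(f)+\Big(\frac{\ell'}\ell-C_1\Big)M_\ell(f)\le\int h[f]\min\big((f-\ell)_+,3\ell\big)\dd v .
\end{equation}
Appendix \ref{sec:moll} shows that \eqref{eq:diff}, integrated over $[t_1,t_2]$, holds for every weak solution. By \eqref{eq:low}, the result follows with $\Lambda=c_0+C_1+C_2$.
\end{proof}

\subsection{Extinction in finite time}
Set
\[
\delta=\frac2d-\frac{|\g|}s,\qquad\nu=\frac\delta{1+2\delta}.
\]
The hypothesis $s>\frac d2|\g|$ says exactly that $\delta>0$. The next lemma does not involve the equation.

\begin{lem}\label{lem:holder}
For every nonnegative $f\in L^1_s(\R^d)$ and every $\ell\ge1$,
\[
\ell^{\frac2d}H_\ell(f)^{1+\delta}\le C_\delta\,D_\ell(f)\,M_\ell(f)^{2\delta}\,\|f\|_{L^1_s}^{\frac{|\g|}s}.
\]
\end{lem}

\begin{proof}
For $r\ge1$ we have $\Phi(r)^{1+\delta}\le C_\delta(\sqrt r-1)^2(r-1)^{2\delta}$. Indeed, both sides vanish to order $2+2\delta$ at $r=1$, and the right-hand side grows faster at infinity. Put $r=f/\ell$. Where $r\ge1$ we also have $1\le\la v^\g(\la v^sr)^{|\g|/s}$, so that everywhere
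\[
\Phi(r)^{1+\delta}\le C_\delta\,\big[\la v^\g(\sqrt r-1)_+^2\big]\,\big[(r-1)_+\big]^{2\delta}\,\big[\la v^sr\big]^{\frac{|\g|}s}.
\]
Since $\frac{d-2}d+2\delta+\frac{|\g|}s=1+\delta$, H\"older's inequality gives
\[
\Big(\frac{H_\ell}\ell\Big)^{1+\delta}\le C_\delta\,\frac{D_\ell}\ell\,\Big(\frac{M_\ell}\ell\Big)^{2\delta}\Big(\frac{\|f\|_{L^1_s}}\ell\Big)^{\frac{|\g|}s}.
\]
Collecting the powers of $\ell$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
First, $\|f(t)\|_{L^1_s}$ is bounded on $[0,T]$. This is clear if $s\le2$. If $s>2$, multiply \eqref{eq:tail} by $(s-2)R^{s-3}$ and integrate over $R>0$ to get
\[
2^{2-s}\int f(t)|v|^s\dd v\le\int\fin|v|^s\dd v+C\int_0^t\!\!\int f|v|^{s-|\g|}\dd v\dd\tau .
\]
This lowers the order by $|\g|$, and finitely many such steps bring it into $[0,2]$.

Lemma \ref{lem:holder} now gives
\[
\big(\ell^{\frac2d}\big)^{1+2\delta}H_\ell^{1+\delta}\le CD_\ell\,\big(\ell^{\frac2d}M_\ell\big)^{2\delta}\le C\big(D_\ell+\ell^{\frac2d}M_\ell\big)^{1+2\delta},
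\]
that is, $\ell^{2/d}H_\ell^{1-\nu}\le C(D_\ell+\ell^{2/d}M_\ell)$. Let $\ell$ be as in Proposition \ref{prop:H} on an interval $[t_0,t]$, and let $Y(\sigma)=H_{\ell(\sigma)}(f(\sigma))$. By \eqref{eq:H}, applied on all subintervals, $Y$ is nonincreasing and
\[
Y'\le-c\,\frac{\ell'}\ell\,Y^{1-\nu}\qquad\text{a.e. on }[t_0,t],
\]
for some $c>0$. The increment of a nonincreasing function is at most the integral of its derivative. So if $Y(t)>0$, then
\[
0<Y(t)^\nu\le\bar H^\nu-c\nu\log\frac{\ell(t)}{\ell(t_0)}.
\]
Set $Q=\exp\big(\bar H^\nu/(c\nu)\big)\ge1$. We have shown that $\ell(t)\ge Q\,\ell(t_0)$ forces $Y(t)=0$, which means $f(t)\le\ell(t)$ a.e.

It remains to choose the level. Given $t\in(0,T]$, let $\tau=\min(t,\frac d{4\Lambda})$, $t_0=t-\tau$ and
\[
\ell(\sigma)=\Big(\frac{2\Lambda}d\big(t-\sigma+Q^{-\frac2d}\tau\big)\Big)^{-\frac d2},\qquad t_0\le\sigma\le t .
\]
Then $\ell'=\Lambda\ell^{1+2/d}$, $\ell\ge(4\Lambda\tau/d)^{-d/2}\ge1$ and $\ell(t)\ge Q\,\ell(t_0)$. Therefore
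\[
\|f(t)\|_{L^\infty}\le\ell(t)=Q\Big(\frac{2\Lambda\tau}d\Big)^{-\frac d2}\le C_T\max\big(1,t^{-\frac d2}\big).\qedhere
\]
\end{proof}

\begin{rmq}\label{rem:moment}
Theorem \ref{th:B} in fact holds under \eqref{eq:in} alone. This extends the bound of \cite{Sil} to all weak solutions, on bounded time intervals. We use the Michael--Simon inequality \cite{MS}: on a smooth hypersurface $\Sigma\subset\R^{d+1}$ with mean curvature $\kappa$,
\[
\|u\|_{L^{\frac d{d-1}}(\Sigma)}\le C_d\int_\Sigma\big(|\nabla_\Sigma u|+|\kappa u|\big)
\]
for compactly supported Lipschitz $u$. Take the paraboloid $\Sigma=\{(v,|v|^2/2)\}$, whose relevance to collision operators is known from \cite{GS}. Its curvature is bounded and its area element is $\la v\dd v$. By \eqref{eq:ell} and $\g\ge-2$,
\[
|\nabla_\Sigma\phi|^2=\la v^{-2}\big(|\nabla\phi|^2+|v\wedge\nabla\phi|^2\big)\le K_0^{-1}\A[f]\nabla\phi\cdot\nabla\phi .
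\]
The choice $u=|\la v^{-1/2}\phi|^{\frac{2(d-1)}{d-2}}$ and the Cauchy--Schwarz inequality give
\[
\big\|\la v^{-\frac2d}\phi^2\big\|_{L^{\frac d{d-2}}}\le C\int\big(\A[f]\nabla\phi\cdot\nabla\phi+\phi^2\big)\dd v
\]
for compactly supported Lipschitz $\phi$, the only ones used in Appendix \ref{sec:moll}. So $\la v^{-2/d}$ can replace $\la v^\g$ in \eqref{eq:high} and in $D_\ell$. Lemma \ref{lem:holder} then applies with $2/d$ in place of $|\g|$, $s=2$ and $\delta=1/d$. The rest of the proof is unchanged.
\end{rmq}

\appendix

\section{Known consequences of the entropy bound}\label{sec:known}

Let $f=f(t)$, where $f$ is a weak solution. On $\{f<1\}$ we use the elementary inequality $-f\log f\le|v|^2f+e^{-|v|^2}$. With $\bar H=\int\fin\log\fin+d+\pi^{d/2}$ it gives
\begin{equation}\label{eq:ent}
\int f\log_+f\dd v\le\bar H,\qquad\text{hence}\qquad\int_{f>K}f\dd v\le\frac{\bar H}{\log K}\quad(K>1).
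\end{equation}
The following ellipticity estimate goes back to \cite{DV}; see also \cite{ALL,Sil}. We write $|z\wedge\xi|^2=|z|^2|\xi|^2-(z\cdot\xi)^2$. The term $|v\wedge\xi|^2$ is needed only in Remark \ref{rem:moment}.

\begin{prop}
There is $K_0>0$, depending only on $d$, $\g$ and $\bar H$, such that
\begin{equation}\label{eq:ell}
\A[f](v)\,\xi\cdot\xi\ge K_0\la v^\g\big(|\xi|^2+|v\wedge\xi|^2\big),\qquad v,\xi\in\R^d .
\end{equation}
\end{prop}

\begin{proof}
Let $|\xi|=1$ and $R=\sqrt{2d}$, so that $\int_{B_R}f\ge\frac12$. The tube $U=\{v_*\in B_R:|(v-v_*)\wedge\xi|<r\}$ has measure at most $C_dr^{d-1}$. By \eqref{eq:ent}, $\int_Uf\le K|U|+\bar H/\log K\le\frac14$ for suitable $K$ and $r$, depending on $d$ and $\bar H$. Thus $B_R\setminus U$ carries mass at least $\frac14$. For $v_*$ in this set, $z=v-v_*$ satisfies
\[
|z|\le(1+R)\la v,\qquad|z\wedge\xi|\ge r,\qquad|v\wedge\xi|\le(1+R/r)\,|z\wedge\xi| .
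\]
Since $a(z)\xi\cdot\xi=|z|^\g|z\wedge\xi|^2$, integrating against $f_*$ gives \eqref{eq:ell}.
\end{proof}

\section{Mollification of weak solutions}\label{sec:moll}

We justify \eqref{eq:diff} by a commutator argument in the manner of DiPerna and Lions \cite{DL}. Let $n=d+3$, let $\rho(y)=c_d\la y^{-n}$ have integral one, and put
\[
\rho_\eta=\eta^{-d}\rho(\cdot/\eta),\qquad g=\rho_\eta*f,\qquad0<\eta\le1 .
\]
Then $g(t)$ is bounded in $L^1_2$, uniformly in $t$ and $\eta$, and $g(t)\to f(t)$ in $L^1_2$ as $\eta\to0$. The algebraic tail of $\rho$ is what allows the commutator to be bounded by $g$ itself.

\begin{lem}\label{lem:comm}
One has $\partial_tg=\nabla\cdot J$, where $J(t)$ is bounded in $C^1_b(\R^d)$ for fixed $\eta$. Moreover $J=\A[f]\nabla g-\bm b[f]g+E_\eta$, and for each $L\ge1$ the quantity
\[
\mathcal R_\eta(t)=\int_{g\le L}\la x^{|\g|}|E_\eta(t,x)|^2\dd x
\]
is bounded uniformly in $t$ and $\eta$, and tends to $0$ as $\eta\to0$ for every $t$.
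\end{lem}

\begin{proof}
By \eqref{eq:Lphi} and approximation in $W^{2,\infty}$, we may take $\varphi=\rho_\eta(x-\cdot)$ in \eqref{eq:weak}. With $y=x-v$ and $y_*=x-v_*$, this gives $\partial_tg=\nabla\cdot J$ for
\[
J(x)=\iint ff_*\Big\{a(v-v_*)\nabla\rho_\eta(y)-b(v-v_*)\big[\rho_\eta(y)-\rho_\eta(y_*)\big]\Big\}\dd v\dd v_* .
\]
The expression in braces and its $x$-derivatives are bounded by $C_\eta|v-v_*|^{\g+2}$, which proves the first claim. We also find $E_\eta=\iint ff_*\,e_\eta\dd v\dd v_*$ with
\[
e_\eta=\big[a(y_*-y)-a(y_*)\big]\nabla\rho_\eta(y)-b(y_*-y)\big[\rho_\eta(y)-\rho_\eta(y_*)\big]+b(y_*)\rho_\eta(y).
\]

\emph{A bound on the kernel.} Let $m=\max(|y|,|y_*|)$ and $\bar\rho=\max(\rho_\eta(y),\rho_\eta(y_*))$. Then
\[
|a(y_*-y)-a(y_*)|\le C|y|m^{\g+1},\qquad|y||\nabla\rho_\eta(y)|\le n\bar\rho,\qquad|\rho_\eta(y)-\rho_\eta(y_*)|\le n\frac{|y-y_*|}m\bar\rho .
\]
The first bound follows from the mean value theorem if $|y|\le|y_*|/2$, and from $|a(z)|\le C|z|^{\g+2}$ otherwise. The second is a direct computation. For the third, if for instance $|y|\le|y_*|$, then
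\[
1\ge\frac{\rho_\eta(y_*)}{\rho_\eta(y)}\ge\Big(\frac{|y|}{|y_*|}\Big)^n\ge1-n\frac{|y-y_*|}{|y_*|}.
\]
As $\g+2\ge0$, the first two terms of $e_\eta$ are at most $Cm^{\g+1}\bar\rho$. Since $\rho_\eta$ is radially decreasing, we obtain, with $C$ independent of $\eta$,
\begin{equation}\label{eq:kernel}
|e_\eta|\le C\big(\rho_\eta(y)|y_*|^{\g+1}+\rho_\eta(y_*)|y|^{\g+1}\big).
\end{equation}

\emph{Convergence in measure.} Fix $t$ and consider the bilinear map $E_\eta[u,w]=\iint u\,w_*\,e_\eta$. On a ball $B$, \eqref{eq:kernel} and the Cauchy--Schwarz inequality give
\[
\int_B|E_\eta[u,w]|^{\frac12}\dd x\le C_B\big(\|u\|_{L^1_2}\|w\|_{L^1_2}\big)^{\frac12}.
\]
For $u\in C_c^\infty(\R^d)$, the oddness of $b$ and an integration by parts show that
\[
E_\eta[u,u]=\rho_\eta*\big(\A[u]\nabla u-\bm b[u]u\big)-\A[u]\,(\rho_\eta*\nabla u)+\bm b[u]\,(\rho_\eta*u),
\]
which tends to $0$ locally uniformly. Write $E_\eta=E_\eta[u,u]+E_\eta[f-u,f]+E_\eta[u,f-u]$ with $u$ close to $f$ in $L^1_2$. It follows that $E_\eta\to0$ in measure on every ball.

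\emph{Domination.} By \eqref{eq:kernel} and Jensen's inequality, $|E_\eta|^2\le Cg^2\,(|\cdot|^{2\g+2}*f)$. Separating $|x-v|>1$ from $|x-v|\le1$, we have
\[
\la x^{|\g|}|x-v|^{2\g+2}\le C\la v^2\big(\la x^2+|x-v|^{-2}\ind_{\{|x-v|\le1\}}\big).
\]
Therefore
\[
\la x^{|\g|}|E_\eta|^2\ind_{\{g\le L\}}\le CL^2\Big(\la x^2g+\big(|\cdot|^{-2}\ind_{B_1}\big)*\big(\la\cdot^2f\big)\Big).
\]
The right-hand side is bounded in $L^1$, uniformly in $t$ and $\eta$, and it converges in $L^1$ as $\eta\to0$. The generalized dominated convergence theorem ends the proof.
\end{proof}

\begin{proof}[Proof of the integrated form of \eqref{eq:diff}]
Fix $L>\max_{[t_1,t_2]}\ell$ and set
\[
\bar g=\min\big(\max(g,\ell),L\big),\qquad\phi=\sqrt{\bar g}-\sqrt\ell .
\]
Since $g\le C_\eta\la x^{-2}$ and $\ell\ge1$, the Lipschitz functions $\phi$ and $\log(\bar g/\ell)$ are supported in a fixed ball. By Lemma \ref{lem:comm}, $g$ is Lipschitz in $t$. We may thus multiply $\partial_tg=\nabla\cdot J$ by $\log(\bar g/\ell)=\log_+(g/\ell)-\log_+(g/L)$ and integrate by parts. For a.e.\ $t$ we get the analogue of \eqref{eq:id}:
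\begin{multline*}
\ddt\big[H_\ell(g)-H_L(g)\big]+4\int\A[f]\nabla\phi\cdot\nabla\phi\dd x+\frac{\ell'}\ell M_\ell(g)\\
=\int h[f]\,(\bar g-\ell)\dd x-2\int\frac{E_\eta\cdot\nabla\phi}{\sqrt{\bar g}}\dd x .
\end{multline*}
Here $\bar g\ge1$, and $\nabla\phi=0$ on $\{g>L\}$. By \eqref{eq:ell}, the last term is at most $\int\A[f]\nabla\phi\cdot\nabla\phi+\mathcal R_\eta/K_0$. Also $\bar g-\ell=\phi^2+2\sqrt\ell\,\phi\le(g-\ell)_+$, so that, as before,
\[
\phi^2\le(g-\ell)_+,\qquad\bar g-\ell\le3\phi^2+\min\big((g-\ell)_+,3\ell\big).
\]
Applying \eqref{eq:high}, we obtain
\begin{multline*}
\ddt\big[H_\ell(g)-H_L(g)\big]+c_0\big\|\la x^\g\phi^2\big\|_{L^{\frac d{d-2}}}+\Big(\frac{\ell'}\ell-C_1\Big)M_\ell(g)\\
\le\int h[f]\min\big((g-\ell)_+,3\ell\big)\dd x+\frac{\mathcal R_\eta}{K_0}.
\end{multline*}
Integrate over $[t_1,t_2]$ and let $\eta\to0$, recalling that $g(t)\to f(t)$ in $L^1$ for every $t$. The functionals $H_\ell-H_L$ and $M_\ell$ are Lipschitz on $L^1$. Fatou's lemma applies to the norm on the left. On the right, the first term converges by dominated convergence, because $h[f(t)]$ is bounded in $L^1+L^\infty$, and the second disappears by Lemma \ref{lem:comm}.

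Finally let $L\to\infty$. Then $H_L(f(t_i))\to0$ by \eqref{eq:ent}, and the norm on the left increases to $D_\ell(f)$. This is \eqref{eq:diff} integrated over $[t_1,t_2]$.
\end{proof}

\end{document}
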